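\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\NG}{\mathrm{NG}}
\newcommand{\Am}{A_{\max}}
\newcommand{\cab}{c_{\alpha,\beta}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{\Large\bfseries A Short Proof of the Finite-Sample Bounds for Payoff-Based\\ Independent Learning in Zero-Sum Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

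\begin{abstract}
Chen, Zhang, Mazumdar, Ozdaglar, and Wierman (2023) bounded the expected Nash gap of Doubly Smoothed Best-Response dynamics with Value Iteration by solving a system of coupled Lyapunov drift inequalities. We give a short, self-contained proof of their bounds, for the same algorithm and under the same hypotheses. One argument covers both constant and diminishing stepsizes, and it removes the logarithmic factors from the variance term. Our proof has no coupling: the $q$-functions are analyzed first, and everything else follows from pathwise inequalities. The time-inhomogeneous Markovian noise is handled by a drift function that is valid for all exploring policies at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

In payoff-based independent learning, each player of a stochastic game sees the state, its own action, and its own reward, and nothing of what the opponent does. For two-player zero-sum discounted games, \citet{chen2023} introduced a best-response type method for this setting, Doubly Smoothed Best-Response dynamics with Value Iteration (DSBR-VI). Their main result says that $\tilde{\mathcal O}(\epsilon^{-2})$ samples from one trajectory bring the expected Nash gap within $\epsilon$ of a smoothing bias. It is stated as two theorems, one for constant and one for diminishing stepsizes.

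The algorithm takes a few lines to describe. Its analysis takes fifteen lemmas and a bootstrapping procedure, carried out once for each type of stepsize. In this paper, we show that most of this machinery can be dropped with no loss in the result.

\subsection{Contributions}

\paragraph{A Short Proof.} We derive both theorems from four short lemmas. The only outside results we use are Shapley's theorem and textbook facts about finite Markov chains and the softmax function.

\paragraph{One Bound for Both Types of Stepsizes.} Theorem \ref{thm:main} has explicit constants and needs no lower bound on the length of the inner loop. The two original theorems (Corollaries \ref{co:constant} and \ref{co:diminishing}) follow from it by comparing terms.

\subsection{Challenges \& Our Techniques}

\paragraph{Coupled Iterates.} The $q$-functions chase a target that moves with the policies, and the policies respond to the $q$-functions. We cut this loop by bounding the motion of the target by its worst case. This leaves a tracking error that depends on the stepsize ratio and does not vanish over time. \citet[Section 4.4]{chen2023} consider such a ``vanilla'' decoupling and set it aside for that reason. Our starting point is that, under their own condition on the ratio, this error is already of no larger order than the smoothing bias in their bound.

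\paragraph{Non-Smoothness of the Lyapunov Function.} The original proof applies a second-order expansion to the regularized Nash gap, whose curvature blows up at the boundary of the simplex. We use a log-sum-exp potential and evaluate its variational formula at the \emph{new} iterate. No expansion is needed, and the fact that the auxiliary games are not exactly zero-sum costs one additive term.

\paragraph{Time-Inhomogeneous Markovian Noise.} Given the current state, the update of a single entry of a $q$-function is unbiased. The Markov chain therefore matters only through how often that state is visited. Minimizing the visit frequency over all exploring policies is an average-cost control problem, and its optimality equation gives one drift inequality that every such policy satisfies. This replaces the conditioning over mixing windows and the sensitivity analysis of stationary distributions.

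\subsection{Related Work}

\paragraph{Best-Response Type Learning.} The algorithm, the bounds, and the plan of our outer-loop analysis are due to \citet{chen2023}. This includes tracking the sum of the two value functions, an error that also arises in \citet{sayin2021}. The extended treatment in \citet{chen2024} again uses coupled Lyapunov inequalities. It adds a variant with explicit exploration, whose matrix-game bound contains a term proportional to the stepsize ratio, similar in role to our tracking error. \citet{ouhamma2023} study DSBR-VI with Tsallis smoothing. Other payoff-based algorithms are analyzed in \citet{cai2023}, \citet{donmez2026}, and \citet{zhang2026}.

Our policy potential is a smoothed form of the Lyapunov function of \citet{harris1998}. \citet{faizal2024} used such a modification in polymatrix games to avoid the boundary problem mentioned above. The one-step estimate that we apply to it is a discounted version of the be-the-leader argument \citep{kalai2005}.

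\paragraph{Stochastic Approximation with Markovian Noise.} Correcting a Lyapunov function with the solution of a Poisson equation is classical \citep{benveniste1990,kushner2003}, and has been used for finite-sample bounds by \citet{haque2024} and \citet{nanda2025}. The latter treat time-varying policies by bounding how the solution changes with the policy. Our correction does not depend on the policy. We construct it by the policy improvement argument of \citet{howard1960}; see also \citet[Chapter 8]{puterman1994}.

\section{Independent Learning for Zero-Sum Markov Games}\label{sec:setting}

The game has a finite state space $\cS$, finite action spaces $\cA^1,\cA^2$, transition probabilities $p$, and discount factor $\gamma\in[0,1)$. The rewards satisfy $\cR^1(s,a^1,a^2)=-\cR^2(s,a^2,a^1)\in[-1,1]$. We write $-i$ for the opponent of player $i$, and set
\[
H=\frac{1}{1-\gamma},\qquad \Am=\max(|\cA^1|,|\cA^2|).
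\]
We assume $\Am\ge2$, since otherwise there is nothing to learn. For a stationary joint policy $\pi=(\pi^1,\pi^2)$, let $v^i_\pi(s)$ be the expected discounted reward of player $i$ from state $s$. Let $U^i(\pi^i,\pi^{-i})$ be its average over a fixed initial distribution. Because $U^1+U^2=0$, the Nash gap satisfies
\begin{equation}\label{eq:NG}
\NG(\pi):=\sum_{i=1,2}\Big(\max_{\hat\pi^i}U^i(\hat\pi^i,\pi^{-i})-U^i(\pi^i,\pi^{-i})\Big)=\sum_{i=1,2}\max_{\hat\pi^i}U^i(\hat\pi^i,\pi^{-i})\le 2H.
\end{equation}

For $v\in\mathbb R^{|\cS|}$, let $\cT^i(v)(s)$ be the $|\cA^i|\times|\cA^{-i}|$ matrix with entries
\[
\cR^i(s,a^i,a^{-i})+\gamma\sum_{s'}p(s'\mid s,a^i,a^{-i})v(s').
\]
Let $\cB^i(v)(s)=\max_x\min_y x^\top\cT^i(v)(s)y$, where $x$ and $y$ range over mixed actions. By \citet{shapley1953}, $\cB^i$ is a $\gamma$-contraction in $\|\cdot\|_\infty$, and the fixed points $v^i_*$ satisfy $\|v_*^i\|_\infty\le H$ and $v_*^1+v_*^2=0$.

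\subsection{Algorithm: Doubly Smoothed Best-Response Dynamics with Value Iteration}

Given a temperature $\tau>0$, the softmax $\sigma_\tau(u)$ is the distribution proportional to $\exp(u(a)/\tau)$. Both players run Algorithm \ref{alg}, with stepsizes $\alpha_k\in(0,1]$ and $\beta_k=\cab\alpha_k$ for a constant $\cab\in(0,1)$. Given the past, they draw their actions independently.

\begin{algorithm}[ht]
\caption{DSBR-VI for player $i$ \citep{chen2023}}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} integers $K,T$; $v_0^i=0$; $q_{t,0}^i=0$ and $\pi^i_{t,0}(s)$ uniform for all $t,s$; any state $S_0$
\FOR{$t=0,\dots,T$}
\FOR{$k=0,\dots,K-1$}
\STATE $\pi^i_{t,k+1}(s)=(1-\beta_k)\pi^i_{t,k}(s)+\beta_k\sigma_\tau(q^i_{t,k}(s))$ for all $s$
\STATE Draw $A_k^i\sim\pi^i_{t,k+1}(S_k)$, observe the reward and $S_{k+1}$, and set $Y_k^i=\cR^i(S_k,A_k^i,A_k^{-i})+\gamma v_t^i(S_{k+1})$
\STATE $q^i_{t,k+1}(s,a)=q^i_{t,k}(s,a)+\alpha_k\ind{(S_k,A^i_k)=(s,a)}\big(Y_k^i-q^i_{t,k}(s,a)\big)$ for all $(s,a)$
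\ENDFOR
\STATE $v^i_{t+1}(s)=\pi^i_{t,K}(s)^\top q^i_{t,K}(s)$ for all $s$; $S_0\leftarrow S_K$
\ENDFOR
\STATE \textbf{Output:} $\pi^i_{T,K}$
\end{algorithmic}
\end{algorithm}

Every update is a convex combination, and $1+\gamma H=H$. By induction, $Y_k^i$ and all entries of $q^i_{t,k}$, $v^i_t$, and $\cT^i(v_t^i)$ lie in $[-H,H]$. Hence every entry of $\sigma_\tau(q^i_{t,k}(s))$ is at least
\[
\ell_\tau:=\big[1+(\Am-1)e^{2H/\tau}\big]^{-1}\le 1/2 .
\]
The uniform policy obeys the same bound. So all the policies $\pi_{t,k}$ belong to the compact set
\[
\Pi=\{(\pi^1,\pi^2):\pi^i(a\mid s)\ge\ell_\tau\text{ for all }i,s,a\}.
\]

\subsection{Finite-Sample Analysis}

Let $P_\pi$ be the transition matrix on $\cS$ under $\pi$. We make the same assumption as \citet{chen2023}.

\begin{assumption}\label{as}
For some joint policy $\pi_b$, the matrix $P_{\pi_b}$ is irreducible and aperiodic.
\end{assumption}

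Choose $r\geq1$ such that all entries of $P_{\pi_b}^r$ are positive. For $\pi\in\Pi$ we have $P_\pi\ge\ell_\tau^2P_{\pi_b}$ entrywise, so all entries of $P_\pi^r$ are at least some $\kappa>0$ that does not depend on $\pi$. By Doeblin's theorem, $P_\pi$ has a unique stationary distribution $\mu_\pi\ge\kappa$, and
\[
d(n):=\sup_{\pi\in\Pi}\max_{s}\|P_\pi^n(s,\cdot)-\mu_\pi\|_{\mathrm{TV}}\le(1-\kappa)^{\lfloor n/r\rfloor}.
\]
In particular, $\mu_\pi$ is continuous in $\pi$, being a uniform limit of polynomials. Define\footnote{\citet{chen2023} define $\Pi$ with strict inequalities, which gives the same constants by continuity. We count mixing times as at least $1$, which matters only if $|\cS|=1$.}
\[
\mu_\tau=\min_{\pi\in\Pi}\min_s\mu_\pi(s)>0,\qquad c_\tau=\mu_\tau\ell_\tau,\qquad z(\xi)=\min\{n\ge1:d(n)\le\xi\},\qquad \tm=z(1/4).
\]
Then $z(\xi)=\mathcal O(\log(1/\xi))$, and $d(n)\le2^{-\lfloor n/\tm\rfloor}$ for all $n\geq 0$ \citep[Section 4.5]{levin2017}.

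\begin{condition}\label{con}
$0<\alpha_0\le1$ and $(1-\beta_k/2)\alpha_k\le\alpha_{k+1}\le\alpha_k$ for all $k\ge0$.
\end{condition}

This condition admits constant stepsizes, and also $\alpha_k=\alpha/(k+h)$ with $h\ge\alpha$ and $\cab\alpha\ge2$. Let
\[
B_k=\sum_{j<k}\beta_j,\qquad \eta_k=\sqrt{\frac{|\cS|\Am(\cab+\tm\alpha_k)}{c_\tau}}.
\]

\begin{theorem}\label{thm:main}
Let both players follow Algorithm \ref{alg}, and let Assumption \ref{as} and Condition \ref{con} hold. Then, for all $T,K\ge0$,
\begin{equation}\label{eq:general}
\E[\NG(\pi_{T,K})]\le 4H^2\gamma^T+90H^3e^{-B_K}+\frac{750H^4}{\tau}\eta_K+12H^2\tau\log\Am .
\end{equation}
If the stepsize ratio also satisfies
\begin{equation}\label{eq:ratio}
\cab\le\frac{c_\tau\tau^3\ell_\tau^2(1-\gamma)^2}{512|\cS|\Am^2},
\end{equation}
then
\begin{equation}\label{eq:main}
\E[\NG(\pi_{T,K})]\le\underbrace{4H^2\gamma^T}_{\text{value iteration bias}}+\underbrace{90H^3e^{-B_K}}_{\text{inner-loop bias}}+\underbrace{\frac{750H^4\sqrt{|\cS|\Am\tm\alpha_K}}{\cab}}_{\text{variance}}+\underbrace{19H^2\tau\log\Am}_{\text{smoothing bias}}.
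\end{equation}
\end{theorem}

Eq.~\eqref{eq:ratio} is the ratio condition of \citet[Appendix A]{chen2023}. Absorbing the tracking error does not cost us the constant in the smoothing bias either: following the constants through the original proof gives at least $32$ in place of our $19$.

We next state the two main theorems of \citet[Section 3.2]{chen2023}. Here $\lesssim$ hides a numerical constant. The quantity $\hat L_\tau=2\log(8|\cS|/\rho_\tau)/\log(1/\rho_\tau)$ is their Lipschitz constant, defined from a mixing rate $\rho_\tau\in(0,1)$. We use only that $\hat L_\tau\ge1$. Both corollaries are proved in Appendix \ref{ap:cor}.

\begin{corollary}[Constant Stepsizes]\label{co:constant}
Let Assumption \ref{as} and Eq.~\eqref{eq:ratio} hold, and let $\alpha_k\equiv\alpha\le1$, $\beta=\cab\alpha$, and $z_\beta=z(\beta)$. For all $T\ge1$ and $K>z_\beta$,\footnote{The original statement has $K\ge z_\beta$, which should be read as a strict inequality. At $K=z_\beta$ the second term is zero, and as $\alpha\to0$ and $T\to\infty$ the output tends to the uniform policy while only the last term survives. Theorem \ref{thm:main} covers every $K$ and $T$.}
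\begin{align*}
\E[\NG(\pi_{T,K})]\lesssim{}&\frac{|\cS|\Am T}{\tau(1-\gamma)^3}\Big(\frac{1+\gamma}{2}\Big)^{T-1}+\frac{(|\cS|\Am)^{3/2}(K-z_\beta)^{1/2}}{\tau(1-\gamma)^5}\Big(1-\frac{\beta}{2}\Big)^{\frac{K-z_\beta-1}{2}}\\
&+\frac{|\cS|^2\Am^2\hat L_\tau}{\cab(1-\gamma)^5}z_\beta^2\alpha^{1/2}+\frac{\tau\log\Am}{(1-\gamma)^2}.
\end{align*}
\end{corollary}

\begin{corollary}[Diminishing Stepsizes]\label{co:diminishing}
Let Assumption \ref{as} and Eq.~\eqref{eq:ratio} hold, and let $\alpha_k=\alpha/(k+h)$ with $h\ge\alpha$ and $\cab\alpha>2$. Put $z_k=z(\beta_k)$ and $k_0=\min\{k:k\ge z_k\}$. For all $T\ge1$ and $K\ge k_0$,
\[
\E[\NG(\pi_{T,K})]\lesssim\frac{|\cS|\Am T}{\tau(1-\gamma)^3}\Big(\frac{1+\gamma}{2}\Big)^{T-1}+\frac{|\cS|^2\Am^2\hat L_\tau}{\alpha_{k_0}\cab(1-\gamma)^5}\frac{z_K^2\alpha^{1/2}}{(K+h)^{1/2}}+\frac{\tau\log\Am}{(1-\gamma)^2}.
\]
\end{corollary}

With these diminishing stepsizes, $T=\mathcal O(\log(1/\epsilon))$ and $K=\mathcal O(\epsilon^{-2})$ make the first three terms of Eq.~\eqref{eq:main} sum to at most $\epsilon$. The sample complexity, up to the smoothing bias, is thus $\mathcal O(\epsilon^{-2}\log(1/\epsilon))$.

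\section{Analyzing the Learning Dynamics in Algorithm \ref{alg}}\label{sec:analysis}

Let $\nu$ be the Shannon entropy. We use the standard identity
\begin{equation}\label{eq:lse}
\Phi(u):=\tau\log\sum_ae^{u(a)/\tau}=\max_x\{x^\top u+\tau\nu(x)\},
\end{equation}
where the maximum over distributions is attained at $x=\sigma_\tau(u)$. For a vector $u$ with at most $\Am$ entries, $\max_au(a)\le\Phi(u)\le\max_au(a)+\tau\log\Am$.

Let $X_t^i=\cT^i(v_t^i)$ be the auxiliary payoffs, and let $\bar q^i_{t,k}(s)=X^i_t(s)\pi^{-i}_{t,k}(s)$ be the target of $q^i_{t,k}(s)$. We follow four quantities:
\begin{align*}
\epsilon_{t,k}&=\max_i\|q^i_{t,k}-\bar q^i_{t,k}\|_\infty,&\delta_t&=\|v_t^1+v_t^2\|_\infty,\\
G_{t,k}&=\max_s\sum_{i=1,2}\Phi(\bar q^i_{t,k}(s)),&\Delta_t&=\max_i\|v_t^i-v_*^i\|_\infty.
\end{align*}
The rewards sum to zero, and the policies move by steps of size $\beta_k$. Therefore, for every state $s$ and all mixed actions $x,y$,
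\begin{equation}\label{eq:basic}
|x^\top X_t^1(s)y+y^\top X_t^2(s)x|\le\gamma\delta_t,\qquad \|\bar q^i_{t,k+1}-\bar q^i_{t,k}\|_\infty\le2H\beta_k .
\end{equation}

One elementary observation solves both of our inner-loop recursions. Suppose that $r_k\ge0$, $r_{k+1}\ge(1-\beta_k/2)r_k$, and $\lambda_k\in[\beta_k,1]$. If $u_{k+1}\le(1-\lambda_k)u_k+\lambda_kr_k$ for $k\ge m$, then $u_{k+1}-2r_{k+1}\le(1-\lambda_k)(u_k-2r_k)$. Consequently, for $k\geq m$,
\begin{equation}\label{eq:rec}
u_k\le2r_k+M\exp\Big(-\sum_{j=m}^{k-1}\lambda_j\Big)\qquad\text{whenever }M\ge\max(0,u_m-2r_m).
\end{equation}
By Condition \ref{con}, we may take $r_k$ to be $c+c'\alpha_k$ with $c,c'\ge0$, or the square root of such a sequence.

\subsection{Analysis of the Outer Loop: $v$-Function Update}

The quantity $g_t:=G_{t,K}+\delta_t$ plays the role of a duality gap for the auxiliary games. It controls both the error of one value iteration step and the Nash gap.

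\begin{lemma}[Proof in Appendix \ref{pf:outer}]\label{le:outer}
On every sample path and for all $t$:
\begin{enumerate}
\item[(1)] $\delta_{t+1}\le\gamma\delta_t+2\epsilon_{t,K}$;
\item[(2)] $\Delta_{t+1}\le\gamma\Delta_t+g_t+\epsilon_{t,K}$;
\item[(3)] $\NG(\pi_{t,K})\le2H(2\Delta_t+g_t)$.
\end{enumerate}
\end{lemma}

\subsection{Analysis of the Inner Loop: Policy Update}

The drift inequality for the policies also involves no expectations.

\begin{lemma}[Proof in Appendix \ref{pf:policy}]\label{le:policy}
On every sample path and for all $t$ and $k<K$,
\[
G_{t,k+1}\le(1-\beta_k)G_{t,k}+\beta_k\Big[\delta_t+2\tau\log\Am+\frac{2H}{\tau}(\epsilon_{t,k}+2H\beta_k)\Big].
\]
\end{lemma}

\subsection{Analysis of the Inner Loop: $q$-Function Update}

The next lemma says that, up to a bounded correction, each state is visited at rate at least $\mu_\tau$, however the players switch among the policies in $\Pi$.

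\begin{lemma}[Proof in Appendix \ref{pf:visit}]\label{le:visit}
For each $s\in\cS$ there is a function $\psi:\cS\to[0,4\tm]$ such that
\[
(P_\pi\psi)(x)\le\psi(x)-\mu_\tau+\ind{x=s}\qquad\text{for all }\pi\in\Pi\text{ and }x\in\cS .
\]
\end{lemma}

Weighting the squared error of one entry of $q^i_{t,k}$ by $1+\ell_\tau\alpha_k\psi(S_k)$ then gives a negative drift at every step, including the steps at which that entry is not updated. The resulting bound involves none of $G_{t,k}$, $\delta_t$, and $\Delta_t$.

\begin{lemma}[Proof in Appendix \ref{pf:q}]\label{le:q}
If $\cab\le c_\tau$, then $\E[\epsilon_{t,k}]\le13H\eta_k$ for all $t$ and all $k\le K$ with $B_k\ge1$.
\end{lemma}

\subsection{Combining the Inequalities: Proof of Theorem \ref{thm:main}}

Since $\NG\le2H$, both bounds are trivial if $\tau>1$, and Eq.~\eqref{eq:general} is trivial if $\cab>c_\tau$ or $B_K<1$. We exclude these cases. Let $m\le K$ be the first index with $B_m\ge1$, so that $B_m\le2$.

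\paragraph{Step 1.} We have $\delta_0=0$. Lemma \ref{le:outer} (1) and Lemma \ref{le:q} give $\E[\delta_t]\le26H^2\eta_K$ for all $t$.

\paragraph{Step 2.} Fix $t$, and let $u_k=\E[G_{t,k}-\delta_t]-2\tau\log\Am$, which is at most $2H$. Note that $\beta_k\le\cab\le\eta_k$. Lemmas \ref{le:policy} and \ref{le:q} therefore give
\[
u_{k+1}\le(1-\beta_k)u_k+\beta_k\cdot30H^2\eta_k/\tau\qquad(m\le k<K).
\]
By Eq.~\eqref{eq:rec}, $u_K\le60H^2\eta_K/\tau+2He^{2-B_K}$. Now $\E[g_t]=u_K+2\E[\delta_t]+2\tau\log\Am$, so Step 1, Lemma \ref{le:q}, and $\tau\le 1$ yield
\[
\E[g_t+\epsilon_{t,K}]\le\bar g:=125H^2\eta_K/\tau+15He^{-B_K}+2\tau\log\Am .
\]

\paragraph{Step 3.} We have $\Delta_0\le H$, so Lemma \ref{le:outer} (2) gives $\E[\Delta_T]\le H\gamma^T+H\bar g$. Lemma \ref{le:outer} (3) then gives $\E[\NG(\pi_{T,K})]\le4H^2\gamma^T+6H^2\bar g$, which is Eq.~\eqref{eq:general}.

\paragraph{Step 4.} Assume Eq.~\eqref{eq:ratio}. Since $\ell_\tau\le e^{-2H/\tau}\le\tau/(2eH)$ and $512\Am\ge32^2$,
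\[
\frac{750H^4}{\tau}\sqrt{\frac{|\cS|\Am\cab}{c_\tau}}\le\frac{750}{32}H^3\tau^{1/2}\ell_\tau\le\frac{750}{64e}H^2\tau^{3/2}\le7H^2\tau\log\Am .
\]
Eq.~\eqref{eq:ratio} also implies $1/(\tau\sqrt{c_\tau})\le1/\cab$. Splitting $\eta_K$ in Eq.~\eqref{eq:general} by $\sqrt{a+b}\le\sqrt a+\sqrt b$ and applying these two estimates gives Eq.~\eqref{eq:main}. \qed

\section{Conclusion}

The finite-sample bounds for DSBR-VI follow from one mean-square estimate for the $q$-functions, fed forward through pathwise inequalities. The simplification relies on the smoothing bias already present in those bounds. It does not show that the \emph{regularized} Nash gap tends to zero at a fixed stepsize ratio, which the coupled approach establishes for matrix games \citep{chen2023,chen2024}. Lemma \ref{le:visit} places no restriction on how fast the policy changes, so it may also be useful for other on-policy algorithms.

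\appendix
\begin{center}{\Large\bfseries Appendices}\end{center}

\section{Proof of All Supporting Lemmas}

\subsection{Proof of Lemma \ref{le:outer}}\label{pf:outer}

Write $\pi=\pi_{t,K}$, fix a state $s$, and let
\[
w^i=\pi^i(s)^\top X^i_t(s)\pi^{-i}(s),\qquad b^i=\max_a\bar q^i_{t,K}(s,a).
\]

\emph{(1)} Line 8 of Algorithm \ref{alg} gives $|v^i_{t+1}(s)-w^i|\le\epsilon_{t,K}$, and Eq.~\eqref{eq:basic} gives $|w^1+w^2|\le\gamma\delta_t$. The claim follows.

\emph{(2)} For all mixed actions $x,y$, the definition of $b^i$ and Eq.~\eqref{eq:basic} give
\[
x^\top X^i_t(s)\pi^{-i}(s)\le b^i,\qquad \pi^i(s)^\top X_t^i(s)y\ge-b^{-i}-\delta_t .
\]
So both $w^i$ and $\cB^i(v_t^i)(s)$ lie in the interval $[-b^{-i}-\delta_t,\,b^i]$, whose length is $b^1+b^2+\delta_t\le g_t$. Moreover, $|\cB^i(v_t^i)(s)-v_*^i(s)|\le\gamma\Delta_t$ by contraction. The claim follows from the triangle inequality.

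\emph{(3)} The last two facts also give $b^i\le v_*^i(s)+\Delta_t+g_t$. The entries of $\cT^i(v_*^i)$ and $X_t^i$ differ by at most $\Delta_t$. Hence, for every policy $\hat\pi^i$ and every $s$,
\[
\hat\pi^i(s)^\top\cT^i(v_*^i)(s)\pi^{-i}(s)\le v_*^i(s)+2\Delta_t+g_t .
\]
The left side is the policy evaluation operator of $(\hat\pi^i,\pi^{-i})$ applied to $v_*^i$. This operator is monotone, and it turns an additive constant $c$ into $\gamma c$. Iterating it gives $v^i_{\hat\pi^i,\pi^{-i}}\le v_*^i+H(2\Delta_t+g_t)$. Now sum over $i$, and use Eq.~\eqref{eq:NG} and $v_*^1+v_*^2=0$. \qed

\subsection{Proof of Lemma \ref{le:policy}}\label{pf:policy}

The derivative of $\sigma_\tau$ at $u$ in a direction $w$ has entries $x(a)(w(a)-x^\top w)/\tau$, where $x=\sigma_\tau(u)$. Its $\ell_1$-norm is at most $1/\tau$ times the standard deviation of $w$ under $x$, and so at most $\|w\|_\infty/\tau$. Thus
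\begin{equation}\label{eq:lip}
\|\sigma_\tau(u)-\sigma_\tau(u')\|_1\le\|u-u'\|_\infty/\tau .
\end{equation}

Fix $t$ and $s$ and omit them. Let $y^i=\sigma_\tau(q^i_k)$ and $x^i=\sigma_\tau(\bar q^i_{k+1})$. The policy update gives $\bar q^i_{k+1}=(1-\beta_k)\bar q^i_k+\beta_kX^iy^{-i}$. Using Eq.~\eqref{eq:lse} twice,
\begin{align*}
\Phi(\bar q^i_{k+1})&=(1-\beta_k)\big[(x^i)^\top\bar q^i_k+\tau\nu(x^i)\big]+\beta_k\big[(x^i)^\top X^iy^{-i}+\tau\nu(x^i)\big]\\
&\le(1-\beta_k)\Phi(\bar q^i_k)+\beta_k\big[(y^i)^\top X^iy^{-i}+H\|x^i-y^i\|_1+\tau\log\Am\big].
\end{align*}
By Eqs.~\eqref{eq:lip} and \eqref{eq:basic}, we have $\|x^i-y^i\|_1\le(\epsilon_{t,k}+2H\beta_k)/\tau$ and $\sum_i(y^i)^\top X^iy^{-i}\le\delta_t$. Sum over $i$ and take the maximum over $s$. \qed

\subsection{Proof of Lemma \ref{le:visit}}\label{pf:visit}

Let $\pi_\star$ minimize the continuous function $\pi\mapsto\mu_\pi(s)$ on $\Pi$, and let $\mu_\star\ge\mu_\tau$ be the minimum. Define
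\[
\psi(x)=2\tm+\sum_{n\ge0}\big(\mu_\star-P^n_{\pi_\star}(x,s)\big).
\]
Since $\sum_{n\geq 0}d(n)\le2\tm$, we have $0\le\psi\le4\tm$. For $\pi\in\Pi$, let
\[
f_\pi(x)=(P_\pi\psi)(x)-\psi(x)+\mu_\star-\ind{x=s}.
\]
It suffices to show that $f_\pi\le0$. Shifting the index in the series shows that $f_{\pi_\star}=0$. Given $\pi\in\Pi$ and $x\in\cS$, let $\pi'\in\Pi$ agree with $\pi$ at $x$ and with $\pi_\star$ at all other states. Then $f_{\pi'}$ equals $f_\pi(x)$ at $x$ and vanishes elsewhere. Averaging $f_{\pi'}$ under the stationary distribution $\mu_{\pi'}$ gives
\[
\mu_{\pi'}(x)f_\pi(x)=\mu_\star-\mu_{\pi'}(s)\le0 .
\]
As $\mu_{\pi'}(x)>0$, we conclude that $f_\pi(x)\le0$. \qed

\subsection{Proof of Lemma \ref{le:q}}\label{pf:q}

Fix $t$, $i$, and $(s,a)$. Abbreviate $q_k=q^i_{t,k}(s,a)$, $\bar q_k=\bar q^i_{t,k}(s,a)$, and $I_k=\ind{S_k=s}$. Let $\E_k$ denote expectation given the entire history up to and including $S_k$. This history determines $q_k$, $\pi_{t,k+1}$, and $\bar q_{k+1}$. The normalized errors
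\[
e_k=\frac{q_k-\bar q_k}{2H},\qquad \tilde e_k=\frac{q_k-\bar q_{k+1}}{2H}
\]
lie in $[-1,1]$, and $|\tilde e_k-e_k|\le\beta_k$ by Eq.~\eqref{eq:basic}. Line 6 of Algorithm \ref{alg} reads
\[
e_{k+1}=\tilde e_k+\alpha_k\zeta_k,\qquad \zeta_k=I_k\ind{A_k^i=a}\frac{Y_k^i-q_k}{2H}\in[-1,1].
\]
On the event $(S_k,A_k^i)=(s,a)$, the conditional mean of $Y_k^i$ is $\bar q_{k+1}$. Hence $\E_k[\zeta_k]=-I_k\pi^i_{t,k+1}(a\mid s)\tilde e_k$. Since $\pi^i_{t,k+1}(a\mid s)\ge\ell_\tau$ and $\tilde e_k^2\le e_k^2+2\beta_k$,
\begin{equation}\label{eq:q1}
\E_k[e_{k+1}^2]\le(1-\ell_\tau\alpha_kI_k)\tilde e_k^2+\alpha_k^2\le e_k^2-\ell_\tau\alpha_kI_ke_k^2+2\beta_k+\alpha_k^2 .
\end{equation}

Next, take $\psi$ from Lemma \ref{le:visit}. We have $|e_{k+1}-e_k|\le2\alpha_k$, and so $e_{k+1}^2\le e_k^2+4\alpha_k$. The state $S_{k+1}$ is drawn from $P_{\pi_{t,k+1}}(S_k,\cdot)$, with $\pi_{t,k+1}\in\Pi$. Using $\alpha_{k+1}\le\alpha_k$ and $\ell_\tau\le1/2$,
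\begin{equation}\label{eq:q2}
\ell_\tau\alpha_{k+1}\E_k[\psi(S_{k+1})e_{k+1}^2]\le\ell_\tau\alpha_k\big(\psi(S_k)-\mu_\tau+I_k\big)e_k^2+8\tm\alpha_k^2 .
\end{equation}

Let $W_k=(1+\ell_\tau\alpha_k\psi(S_k))e_k^2$, so that $e_k^2\le W_k\le e_k^2+2\tm\alpha_k$. When we add Eqs.~\eqref{eq:q1} and \eqref{eq:q2}, the terms containing $I_k$ cancel. Since $c_\tau\le1/2$ and $\tm\ge1$, we obtain
\begin{align*}
\E_k[W_{k+1}]&\le W_k-c_\tau\alpha_ke_k^2+2\beta_k+9\tm\alpha_k^2\\
&\le(1-c_\tau\alpha_k)W_k+2\beta_k+10\tm\alpha_k^2 .
\end{align*}
Apply Eq.~\eqref{eq:rec} to $u_k=\E[W_k]$, with $m=0$, $\lambda_k=c_\tau\alpha_k\in[\beta_k,1]$, $r_k=(2\cab+10\tm\alpha_k)/c_\tau$, and $M=1$. For $B_k\ge1$, the inequality $e^{-x}\le1/x$ gives
\[
\E[e_k^2]\le2r_k+\exp\Big(-\frac{c_\tau B_k}{\cab}\Big)\le2r_k+\frac{\cab}{c_\tau}\le\frac{20(\cab+\tm\alpha_k)}{c_\tau}.
\]
There are at most $2|\cS|\Am$ triples $(i,s,a)$. Summing over them gives $\E[\epsilon_{t,k}^2]\le160H^2\eta_k^2$, and Jensen's inequality finishes the proof. \qed

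\section{Proof of Corollary \ref{co:constant} and Corollary \ref{co:diminishing}}\label{ap:cor}

If $\tau>1$, both bounds follow from $\NG\le2H$. Let $\tau\le1$. Eq.~\eqref{eq:ratio} then gives $\beta_k\le1/4$, so $1\le\tm\le z(\beta_k)$. We compare Eq.~\eqref{eq:main} with the stated bounds term by term. The smoothing biases agree. For $T\ge1$, the value iteration bias is covered because $\gamma^T\le T((1+\gamma)/2)^{T-1}$. The variance is covered because
\[
H^4\sqrt{|\cS|\Am\tm}\le H^5|\cS|^2\Am^2\hat L_\tau\,z(\beta_K)^2
\]
and $\alpha_{k_0}\le1$. Only the term $H^3e^{-B_K}$ remains.

For constant stepsizes and $K>z_\beta$, we have
\[
e^{-B_K}=e^{-\beta K}\le(1-\beta/2)^K\le(K-z_\beta)^{1/2}(1-\beta/2)^{(K-z_\beta-1)/2},
\]
which proves Corollary \ref{co:constant}.

For diminishing stepsizes, Condition \ref{con} holds because $\alpha_{k+1}/\alpha_k\ge1-1/(k+h)\ge1-\beta_k/2$. Also, $B_K\ge\cab\alpha\log((K+h)/h)$. Since $\cab\alpha>2$ and $\alpha_{k_0}\le\alpha_0\le1$,
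\[
e^{-B_K}\le\Big(\frac{\alpha_K}{\alpha_0}\Big)^{1/2}\le\frac{1}{\alpha_{k_0}}\cdot\frac{\alpha^{1/2}}{(K+h)^{1/2}},
\]
which proves Corollary \ref{co:diminishing}. \qed

\end{document}
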